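\documentclass[notitlepage,a4paper,aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Global dynamics and oscillatory attractors in newer general relativity cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the past and future asymptotics of the spatially flat, homogeneous and isotropic vacuum solutions of newer general relativity, for all values of its five coupling constants and all three branches of the connection. In every non-degenerate theory the angular dynamics reduces to a planar quadratic system with an invariant conic. This system can be linearized exactly on the third branch, and is controlled by a monotonic function on the second. We prove that every solution converges to a projective fixed point, with exactly three exceptions: a family of periodic orbits, a limit cycle and heteroclinic cycles. For each exception we give necessary and sufficient conditions, and these hold on open sets of theories reaching arbitrarily close to general relativity. The limit cycle describes a big bang with infinitely many bounces, and it persists in the presence of matter and spatial curvature. We also solve the degenerate theories, include a fluid on the first branch, and find strictly periodic universes as well as de Sitter attractors without a cosmological constant.
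\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The unknown nature of dark energy and the tensions between cosmological data sets~\cite{DiValentino} motivate the study of alternatives to general relativity (GR). In symmetric teleparallel theories, gravity is described by the nonmetricity of a flat, torsion-free connection~\cite{Nester,HohmannReview}. The general action quadratic in this tensor has five coupling constants and defines newer general relativity~\cite{Coincident}. It contains the symmetric teleparallel equivalent of GR (STEGR), and two one-parameter families, called type 1 and type 2, with the post-Newtonian limit of GR~\cite{Flathmann}. Its homogeneous and isotropic geometries form three spatially flat branches and one curved branch~\cite{HohmannCosmo,DAmbrosio}.

Hohmann and Ualikhanova~\cite{HU} wrote the flat vacuum equations as a homogeneous quadratic dynamical system. They described its asymptotics by projective fixed points, at which only the length of the state vector evolves. They solved type 1, and determined these points and the phase diagrams for type 2. For the general theory they obtained local properties of such points, but did not determine the points themselves or whether solutions approach them. The approach has since been carried over to general teleparallel quadratic gravity, again at the level of generic features~\cite{HohmannQuadratic}, and to type 1 with matter, where first integrals were found~\cite{HK}. Type 2 is also known to be equivalent to GR with a scalar field whose exponential potential is multiplied by an integration constant~\cite{Bello}.

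The aim of this article is to settle the global problem for the whole parameter space. We list all projective fixed points, and determine exactly when they capture the asymptotics. They do so for type 2, but they fail on open sets of theories, where solutions oscillate forever.

Two of our tools have a long history. The planar system to which we reduce the field equations is, in the elliptic case, the normal form with which Qin characterized limit cycles of degree two in quadratic systems~\cite{Qin}. The absence of limit cycles in quadratic systems with an invariant hyperbola is likewise known, and systems with invariant hyperbolas or ellipses have been classified algebraically~\cite{Hyperbolas,Ellipses}. Monotonic functions made of a linear form and a power of a potential are familiar from Bianchi and scalar field cosmology~\cite{WE,Heinzle,Alho}. Our contribution is the reduction of newer general relativity to this form and the resulting classification, which we derive directly. All results are analytical.

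The article is organized as follows. Section~\ref{sec:cosmo} recalls the field equations. In section~\ref{sec:general} we derive the planar system, solve the degenerate theories and list the projective fixed points. Section~\ref{sec:global} contains the global analysis, whose result is stated in section~\ref{ssec:class}. We add matter and curvature in section~\ref{sec:matter}, discuss the family spanned by types 1 and 2 in section~\ref{sec:mixed}, and conclude in section~\ref{sec:conclusion}.

\section{Cosmology in newer general relativity}\label{sec:cosmo}
In terms of the nonmetricity \(Q_{\rho\mu\nu} = \nabla_{\rho}g_{\mu\nu}\), the action reads~\cite{Coincident}
\begin{equation}
S_{\text{g}} = -\frac{1}{2\kappa^2}\int\dd^4x\sqrt{-g}\,(c_1Q^{\mu\nu\rho}Q_{\mu\nu\rho} + c_2Q^{\mu\nu\rho}Q_{\rho\mu\nu} + c_3Q^{\rho\mu}{}_{\mu}Q_{\rho\nu}{}^{\nu} + c_4Q^{\mu}{}_{\mu\rho}Q_{\nu}{}^{\nu\rho} + c_5Q^{\mu}{}_{\mu\rho}Q^{\rho\nu}{}_{\nu})\,.
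\end{equation}
Cosmology depends only on the combinations
\begin{equation}
a_1 = 2(c_1 + 3c_3)\,, \quad a_2 = 2(2c_3 + c_5)\,, \quad a_3 = 2(c_1 + \ldots + c_5)\,, \quad a_4 = 2(c_2 - c_4 + c_5)\,,
\end{equation}
and STEGR has \((a_1,a_2,a_3,a_4) = (1,0,0,0)\). Let \(g_{\mu\nu} = -n_{\mu}n_{\nu} + h_{\mu\nu}\) be a Friedmann-Lema\^itre-Robertson-Walker metric with cosmic time \(t\), scale factor \(A\), Hubble parameter \(H = \dot{A}/A\) and spatial curvature \(k\). The four branches of~\cite{HohmannCosmo} can be written at once as
\begin{gather}
Q_{\rho\mu\nu} = 2(P - S_3)n_{\rho}n_{\mu}n_{\nu} + 2(S_3 - H)n_{\rho}h_{\mu\nu} + 2(S_2 + S_3)h_{\rho(\mu}n_{\nu)}\,,\\
\dot{S}_2 = (P - 2H)S_2\,, \qquad \dot{S}_3 = -PS_3\,, \qquad S_2S_3 = k/A^2\,.
\end{gather}
In terms of the functions \(K\) and \(L = \dot{K}/K\) of~\cite{HU}, the triple \((P,S_2,S_3)\) is
\begin{equation}
(K,0,0)\,, \qquad (2H + L,K,0)\,, \qquad (-L,0,K)\,, \qquad (-L,k/(A^2K),K)
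\end{equation}
on the branches 1, 2, 3 and 4. For a fluid with density \(\rho\) and pressure \(p\), the field equations of~\cite{HohmannCosmo,HU} then become
\begin{subequations}\label{eq:field}
\begin{align}
\kappa^2\rho &= 2a_3\dot{P} + 3a_2\dot{H} + a_3P^2 + 3(a_2 + 2a_3)HP + 3(a_1 + 3a_2)H^2\nonumber\\
&\quad - 3d_2S_2^2 + d_3S_3^2 + 2H(b_2S_2 + b_3S_3) + 3d_4S_2S_3\,,\label{eq:fielda}\\
\kappa^2p &= -a_2\dot{P} - 2a_1\dot{H} + a_3P^2 - 3a_1H^2 - \tfrac{1}{3}d_2S_2^2 + d_3S_3^2 + \tfrac{2}{3}P(b_2S_2 + b_3S_3) - d_4S_2S_3\,,\label{eq:fieldb}
\end{align}
\end{subequations}
where
\begin{equation}\label{eq:bd}
\begin{gathered}
b_2 = \tfrac{3}{2}a_4\,, \qquad b_3 = -\tfrac{3}{2}(6a_2 + 4a_3 - a_4)\,,\\
d_2 = \tfrac{3}{4}(2a_3 - a_2 - a_4)\,, \qquad d_3 = \tfrac{1}{4}(21a_2 + 22a_3 - 3a_4)\,, \qquad d_4 = \tfrac{1}{2}(2a_1 - a_2 - 4a_3 + a_4)\,.
\end{gathered}
\end{equation}
Whenever a fluid is present, we assume \(\rho \geq 0\), \(p = w\rho\) with constant \(w < 1\), and \(\dot{\rho} = -3(1 + w)H\rho\).

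\section{Dynamical systems approach and generic features}\label{sec:general}
We bring the flat branches into a common form in section~\ref{ssec:dynsys} and project it to a plane in section~\ref{ssec:proj}. This allows us to solve the degenerate theories in section~\ref{ssec:degen}, and to find the projective fixed points of all other theories in section~\ref{ssec:fix}.

\subsection{Dynamical system formulation}\label{ssec:dynsys}
We introduce the two-component vector \(v = (H,P)\) and
\begin{equation}
G = \begin{pmatrix} 3a_1 & \frac{3}{2}a_2\\ \frac{3}{2}a_2 & a_3 \end{pmatrix}\,, \qquad
J = \begin{pmatrix} 0 & 1\\ -1 & 0 \end{pmatrix}\,, \qquad
D = \det G = \tfrac{3}{4}(4a_1a_3 - 3a_2^2)\,.
\end{equation}
For two vectors we write \(\ip{u}{v} = u \cdot Gv\) and \(u \times v = u \cdot Jv = u_1v_2 - u_2v_1\). With \(\eta_2 = (-1,1)\) and \(\eta_3 = \zeta = (1,3)\), the field equations are equivalent to
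\begin{subequations}\label{eq:full}
\begin{gather}
G(\dot{v} + 3Hv) = J\bigg[\sum_{i=2,3}\left(d_iS_i^2\eta_i + b_iS_iv\right) + \frac{E}{2}\zeta\bigg] + \frac{3}{2}\left[\kappa^2(\rho - p) - 4d_4S_2S_3\right]\begin{pmatrix}1\\0\end{pmatrix}\,,\label{eq:fulla}\\
E = \ip{v}{v} - d_2S_2^2 - d_3S_3^2 + 3d_4S_2S_3 - \kappa^2\rho\,.
\end{gather}
\end{subequations}
Indeed, \eqref{eq:fielda} is twice the second component of~\eqref{eq:fulla}, and~\eqref{eq:fieldb} is \(-2/3\) times the first. In each of the three cases of table~\ref{tab:cases}, the equations therefore read
\begin{equation}\label{eq:master}
G(\dot{v} + 3Hv) = J\left(dS^2\eta + bSv + \tfrac{1}{2}E\zeta\right)\,, \qquad
\dot{S} + 3HS = (v \times \eta)S\,, \qquad
E = \ip{v}{v} - dS^2\,.
\end{equation}
The first branch in vacuum is the invariant plane \(S = 0\). Contracting the first equation with \(2v\) and using the second, we find
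\begin{equation}\label{eq:E}
\dot{E} + 6HE = (v \times \zeta)E\,.
\end{equation}
Hence the cone \(E = 0\) is invariant in every theory. For type 2, \(E\) is proportional to the scalar field potential of~\cite{Bello}.

\begin{table}[ht]
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 & \(S\) & \(b\) & \(d\) & \(\eta\) & \(\xi = \zeta - 2\eta\) & \(\gamma = \zeta \times \eta = \xi \times \eta\)\\\hline
branch 1, fluid & \(\kappa\sqrt{\rho}\) & \(0\) & \(1\) & \((0,\frac{3}{2}(1 - w))\) & \((1,3w)\) & \(\frac{3}{2}(1 - w)\)\\
branch 2, vacuum & \(S_2\) & \(b_2\) & \(d_2\) & \((-1,1)\) & \((3,1)\) & \(4\)\\
branch 3, vacuum & \(S_3\) & \(b_3\) & \(d_3\) & \((1,3)\) & \((-1,-3)\) & \(0\)
\end{tabular}
\end{ruledtabular}
\caption{The cases described by the system~\eqref{eq:master}.}
\label{tab:cases}
\end{table}

We abbreviate \(\alpha = \ip{\xi}{\xi}\), \(\beta = \ip{\xi}{\eta}\) and \(\delta = \ip{\eta}{\eta}\). In vacuum these constants follow from
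\begin{equation}\label{eq:products}
\ip{\zeta}{\zeta} = 3(a_1 + 3a_2 + 3a_3)\,, \qquad
\ip{\eta_2}{\eta_2} = 3a_1 - 3a_2 + a_3\,, \qquad
\ip{\zeta}{\eta_2} = -3(a_1 + a_2 - a_3)\,.
\end{equation}
With \(z = (H,P,S)\), the system~\eqref{eq:master} is unchanged under each of the substitutions
\begin{equation}\label{eq:sym}
z(t) \mapsto -z(-t)\,, \qquad (S,b) \mapsto (-S,-b)\,, \qquad (G,b,d) \mapsto (-G,-b,-d)\,.
\end{equation}

\subsection{Projective decomposition}\label{ssec:proj}
For \(D \neq 0\), \(\dot{z}\) is a homogeneous quadratic function of \(z\). As observed in~\cite{HU}, the direction \(z/Z\), with \(Z = \|z\|\), then evolves autonomously. In the time \(\dd\hat{t} = Z\dd t\) it follows a complete analytic flow on the unit sphere, whose fixed points are the projective fixed points. Convergence and limit sets will always refer to this flow. We call the circle \(S = 0\) the equator.

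On each open hemisphere we use the chart \(x = v/S\) and the time \(\dd s = S\dd t\), whose derivative is denoted by a prime. We define
\begin{equation}
C = \ip{x}{x} - d = E/S^2\,, \qquad \Lambda = b + \ip{\eta}{x}\,, \qquad \Pi = \ip{\xi}{x}\,, \qquad y = x \times \xi\,.
\end{equation}
From~\eqref{eq:master} we get \(Gx' = J(d\eta + bx + \frac{1}{2}C\zeta) - (x \times \eta)Gx\). The identity \((x \times \eta)Gx = J(\ip{x}{x}\eta - \ip{\eta}{x}x)\), which is checked in components and also holds for \(D = 0\), turns this into
\begin{equation}\label{eq:plane}
Gx' = J\left(\tfrac{1}{2}C\xi + \Lambda x\right)\,.
\end{equation}
The remaining variables follow by integration from
\begin{equation}\label{eq:radial}
(\ln A)' = x_1\,, \qquad (\ln|A^3S|)' = x \times \eta\,.
\end{equation}
Contracting~\eqref{eq:plane} with \(2x\), \(\xi\) and \(\eta\) gives the three relations on which our analysis rests,
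\begin{equation}\label{eq:basic}
C' = yC\,, \qquad \Pi' = -y\Lambda\,, \qquad \Lambda' = -\tfrac{1}{2}\gamma C - (x \times \eta)\Lambda\,.
\end{equation}
We call the invariant curve \(C = 0\) the conic. We will also need the Gram identity for four vectors,
\begin{equation}\label{eq:gram}
\ip{u}{v}\ip{\tilde{u}}{\tilde{v}} - \ip{u}{\tilde{v}}\ip{\tilde{u}}{v} = D\,(u \times \tilde{u})(v \times \tilde{v})\,.
\end{equation}

\subsection{Degenerate cases}\label{ssec:degen}
Let \(D = 0\). The first branch in vacuum is discussed in~\cite{HU}, and so we assume \(S \neq 0\). Choose a basis \(e, f\) with \(Gf = 0\) and \(e \times f = 1\), and write \(x = Xe + Yf\) and \(\xi = \xi_ee + \xi_ff\). Then \(C\) and \(\Lambda\) depend on \(X\) only. Contracting~\eqref{eq:plane} with \(f\) and \(e\) yields
\begin{equation}
C\xi_e + 2\Lambda X = 0\,, \qquad 2\ip{e}{e}X' = C\xi_f + 2\Lambda Y\,.
\end{equation}
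The first equation is polynomial in \(X\). If it holds identically, a single equation remains for two functions, and the system is underdetermined. Otherwise \(X\) is one of at most two roots, so that \(X, C, \Lambda\) are constant and \(C\xi + 2\Lambda x = 0\). Two cases remain:
\begin{enumerate}
\item
If \(\Lambda = 0\), then \(C = 0\), and \(Y\) is an arbitrary function of time.
\item
If \(\Lambda \neq 0\), then \(x = c\,\xi\) with constant \(c\). For \(c = 0\) the metric is that of Minkowski space. For \(c \neq 0\), equation~\eqref{eq:radial} gives \(A \propto |t - t_0|^{3/5}\) on branch 2, \(A \propto |t - t_0|^{1/3}\) on branch 3, and the expansion law of GR on branch 1 with a fluid.
\end{enumerate}
The two power laws found for type 1 in~\cite{HU} are thus the only non-static vacuum solutions of branches 2 and 3 which any degenerate theory determines. From now on we assume \(D \neq 0\).

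\subsection{Projective fixed points}\label{ssec:fix}
The matrix \(R = G^{-1}J = JG/D\) is traceless and satisfies
\begin{equation}
R^2 = -1/D\,, \qquad \ip{u}{Rv} = u \times v\,, \qquad u \times Rv = -\ip{u}{v}/D\,.
\end{equation}
On the equator we have \(\dot{v} + 3Hv = \frac{1}{2}ER\zeta\), and therefore
\begin{equation}\label{eq:equator}
v \times \dot{v} = -\frac{\ip{v}{v}\ip{\zeta}{v}}{2D}\,.
\end{equation}
The projective fixed points are the zeros of this expression on the equator, and the zeros of \(C\xi + 2\Lambda x\) in the charts. At each of them \(\dot{z} + 3Hz = \omega z\) for some \(\omega\). If \(H \neq 0\), the effective barotropic index \(w_{\text{eff}} = -1 - 2\dot{H}/(3H^2)\) equals \(1 - 2\omega/(3H)\). We obtain the following complete list, where eigenvalues refer to cosmic time.
\begin{enumerate}
\item
For \(D < 0\) there are four points with \(S = \ip{v}{v} = 0\). Here \(\omega = 0\) and \(w_{\text{eff}} = 1\). In the local coordinates \(E/Z^2\) and \(S/Z\), equations~\eqref{eq:master} and~\eqref{eq:E} give the eigenvalues \(v \times \zeta\) along the equator and \(v \times \eta\) along the conic.
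\item
There are two points with \(S = 0\) and \(v \propto R\zeta \propto (a_2 + 2a_3, -2a_1 - 3a_2)\), which belong to the previous class if \(\ip{\zeta}{\zeta} = 0\). Here \(\omega = \frac{1}{2}v \times \zeta\) and
\begin{equation}
w_{\text{eff}} = -\frac{2a_1 + 3a_2}{3(a_2 + 2a_3)}\,.
\end{equation}
Since \(A^3\ip{\zeta}{v}\) is constant on the equator, the coordinates \(\ip{\zeta}{v}/Z\) and \(S/Z\) give the eigenvalues \(-\omega\) and \(-\frac{1}{2}v \times \xi\).
\item
The points \(C = \Lambda = 0\) have \(\omega = v \times \eta\), and by~\eqref{eq:basic} the eigenvalues \(-\omega\) and \(v \times \xi\). By~\eqref{eq:gram} they satisfy \(D(x \times \eta)^2 = d\delta - b^2\). For \(\delta \neq 0\) they are the real points among
\begin{equation}
x = \frac{-b\eta \pm \sqrt{D(d\delta - b^2)}\,R\eta}{\delta}\,.
\end{equation}
\item
For \(d = 0\) there is the Minkowski point \(x = 0\), with eigenvalues \(\pm bS/\sqrt{-D}\).
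\item
The points with \(C \neq 0\) are the scaling solutions \(x = c\,\xi\), where
\begin{equation}\label{eq:quad}
C + 2c\Lambda = (\alpha + 2\beta)c^2 + 2bc - d = 0\,.
\end{equation}
Here \(\omega = \gamma cS\), so that \(w_{\text{eff}} = w\), \(1/9\) and \(1\) on branches 1, 2 and 3. The Jacobi matrix maps \(u\) to \(SR(\Lambda u + c\ip{\xi + \eta}{u}\xi)\). Its trace is \(-\omega\), and its determinant is \(S^2(b + \beta c)[b + (\alpha + 2\beta)c]/D\).
\end{enumerate}
The number of these points is finite if \((b,d) \neq (0,0)\).

In vacuum, only the points 2 and 3 can accelerate. On branch 2, both have the eigenvalues \(-\frac{3}{2}(1 - w_{\text{eff}})H\) and \(-\frac{1}{2}(1 - 9w_{\text{eff}})H\), and so they are attractors whenever they describe accelerated expansion. On branch 3, point 2 has the eigenvalues \(\pm\omega\), while point 3 has the double eigenvalue \(-\frac{3}{2}(1 - w_{\text{eff}})H\).

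\section{Global dynamics}\label{sec:global}
Trajectories on the equator converge, since it is an invariant circle containing fixed points. We therefore assume \(S \neq 0\). We solve the third branch in section~\ref{ssec:b3} and restrict the limit sets of the other branches in section~\ref{ssec:limit}. The two remaining possibilities are studied in sections~\ref{ssec:cycle} and~\ref{ssec:hetero}, and the result is collected in section~\ref{ssec:class}.

\subsection{Branch 3 and motion on the conic}\label{ssec:b3}
Suppose that either \(\xi = -\eta\), which is the third branch, or \(C = 0\). By~\eqref{eq:radial} and~\eqref{eq:basic}, both
\begin{equation}
I = A^3S\Lambda \qquad \text{and} \qquad \lambda = A^3SC
\end{equation}
are then constant. In the time \(\dd\tau = \dd t/A^3\), equation~\eqref{eq:plane} becomes linear,
\begin{equation}
\frac{\dd x}{\dd\tau} = R\left(Ix - \tfrac{1}{2}\lambda\eta\right)\,.
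\end{equation}
For \(I = 0\), the point \(x\) rests or moves monotonically on a straight line, and so it converges on the sphere. For \(I \neq 0\) we set \(l = \lambda/(2I)\) and obtain the general solution
\begin{equation}\label{eq:solution}
x = l\eta + \exp(I\tau R)\,x_0\,, \qquad A^3S = \frac{I}{\Lambda}\,, \qquad \ln A = \int\frac{Ix_1}{\Lambda}\,\dd\tau\,,
\end{equation}
which holds as long as \(\Lambda \neq 0\). The relation \(C = 2l\Lambda\) amounts to \(\ip{x_0}{x_0} = d + 2lb + l^2\delta\).

Let \(x_0 \neq 0\). For \(D < 0\), the point \(x\) moves monotonically on a branch of a hyperbola or on a ray, and again converges. For \(D > 0\) it moves on an ellipse, on which
\begin{equation}
\Lambda = b + l\delta + r\cos\theta\,, \qquad r^2 = \delta\ip{x_0}{x_0}\,, \qquad |\theta'| = |\Lambda|/\sqrt{D}\,.
\end{equation}
Note that \((b + l\delta)^2 - r^2 = b^2 - d\delta\) is independent of the trajectory. If \(b^2 \leq d\delta\), the ellipse contains a fixed point \(C = \Lambda = 0\), and the trajectory converges. If
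\begin{equation}\label{eq:condper}
D > 0\,, \qquad d\delta < b^2\,,
\end{equation}
then \(\Lambda\) has no zero on the ellipse, and the trajectory is periodic.

Over one period we have \(\oint\dd s = 2\pi\sqrt{D/(b^2 - d\delta)}\) and \(\oint\Lambda\,\dd s = 2\pi\sqrt{D}\sgn\Lambda\), while \(\oint x \times \eta\,\dd s = 0\) by~\eqref{eq:basic}. It follows that
\begin{equation}\label{eq:nu}
\oint x\,\dd s = \nu\eta\,, \qquad \nu = \frac{2\pi\sqrt{D}}{\delta}\left(\sgn\Lambda - \frac{b}{\sqrt{b^2 - d\delta}}\right)\,.
\end{equation}
Hence \(\ln A\) changes by \(\nu\) per period of \(s\) on branch 3, and by \(-\nu\) on branch 2, whereas \(A^3z\) is periodic. Since \(\dd t = A^3\Lambda\,\dd s/I\), we find for \(\nu \neq 0\)
\begin{equation}\label{eq:logper}
A(t) = |t - t_0|^{1/3}\,\Psi(\ln|t - t_0|)\,,
\end{equation}
where \(\Psi\) is positive and has period \(3|\nu|\). The case \(\nu = 0\) occurs exactly for \(d = 0\) and \(b\Lambda > 0\). Then \(A(t)\) itself is periodic and not constant, which describes a non-singular cyclic universe.

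\subsection{Limit sets on branches 1 and 2}\label{ssec:limit}
We now assume \(\gamma > 0\) and \(C \neq 0\). If \(b = d = 0\), the system~\eqref{eq:plane} is homogeneous. In polar coordinates it reads \(\theta' = rf_1(\theta)\) and \(r' = r^2f_2(\theta)\), where \(f_{1,2}\) are cubic forms in \(\cos\theta\) and \(\sin\theta\). As \(f_1\) has a zero, \(\theta\) converges monotonically. Then \(f_2(\theta)\) eventually keeps its sign, and \(r\) converges in \([0,\infty]\). Every trajectory thus converges, and we may assume \((b,d) \neq (0,0)\).

We use the Poincar\'e-Bendixson theorem in the following form~\cite{Perko}. For an analytic flow on the sphere with finitely many fixed points, each limit set is a fixed point, a periodic orbit, or a closed path of fixed points and trajectories, all of which are traversed in the direction of the flow. We refer to the last two as closed limit sets. The equator is not of this kind, because it contains fixed points and antipodal arcs are traversed in opposite senses, by~\eqref{eq:equator}.

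First let \(\alpha = 0\), which requires \(D < 0\). Then \(\Pi\) is a non-zero multiple of \(y\), since both vanish at \(\xi\). By~\eqref{eq:basic}, \(y\) keeps its sign and \(C\) is monotonic. If \(|C| \to \infty\), the limit set lies in the equator. Otherwise it lies in the closure of a level set of \(C\), which is a hyperbola or a pair of lines and contains no closed path. In both cases the trajectory converges.

Now let \(\alpha \neq 0\), put \(\mu = \beta/\alpha\), and define
\begin{equation}
F = |C|^{\mu}\,\Pi + b\int_1^{|C|}u^{\mu - 1}\,\dd u\,.
\end{equation}
The Gram identity gives \(\Lambda = b + \mu\Pi - D\gamma y/\alpha\). Together with~\eqref{eq:basic}, this yields
\begin{equation}\label{eq:monotone}
F' = |C|^{\mu}\,y\,(\mu\Pi - \Lambda + b) = \frac{D\gamma}{\alpha}\,|C|^{\mu}y^2\,.
\end{equation}
If \(F\) is constant on a piece of a trajectory, then \(y = 0\) and \(\Pi' = 0\) there. Since \(y\) and \(\Pi\) are linearly independent, the trajectory is a fixed point. Hence \(F\) is strictly monotonic on all other trajectories.

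Suppose that a limit set contains a point of the chart with \(C \neq 0\). Then \(F\) is constant on the trajectory through this point, which is thus a fixed point. As fixed points are isolated and limit sets are connected, it is the whole limit set. A closed limit set therefore lies in the boundary \(\partial\Omega\), taken in the sphere, of the component \(\Omega\) of \(\{C \neq 0\}\) containing the trajectory.

Moreover, a closed limit set contains no point with \(C = \Lambda = 0\). Such a point has \(x \neq 0\), since \((b,d) \neq (0,0)\). On the conic we have \(x' = \Lambda Rx\), so the flow reverses its direction where the line \(\Lambda = 0\) crosses the conic. Where the line is tangent, \(x\) is parallel to \(\eta\), and the transverse eigenvalue \(y\) is non-zero because \(\gamma \neq 0\). The corresponding stable or unstable manifold enters \(\Omega\), and no trajectory can follow the conic past this invariant curve.

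\subsection{Limit cycle}\label{ssec:cycle}
For \(D > 0\), the conic is disjoint from the equator, and it is an ellipse exactly if \(d\delta > 0\). By the last two sections, the only possible closed limit set is this ellipse, and it is one exactly if
\begin{equation}\label{eq:condcycle}
D > 0\,, \qquad 0 < d\delta < b^2\,.
\end{equation}
This needs \(b \neq 0\) and so concerns only branch 2. By~\eqref{eq:basic} and~\eqref{eq:nu}, the multiplier of this periodic orbit is
\begin{equation}
\exp\oint y\,\dd s = e^{-4\nu} \neq 1\,,
\end{equation}
the fourth power of the factor by which \(A\) changes. The ellipse is thus a hyperbolic limit cycle, which attracts in the time direction in which \(A \to 0\). It is centered at \(x = 0\), so that \(H\) changes sign twice per period. Bounces and turnarounds therefore accumulate at the singularity of~\eqref{eq:logper}. In particular, \(\dot{H}\) changes sign infinitely often, whereas it cannot change sign for type 2~\cite{HU}.

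At the two points \(c = \pm\sqrt{d/\alpha}\) of the ellipse, the quadratic~\eqref{eq:quad} has opposite signs, and so there is exactly one fixed point inside. Any other trajectory inside cannot have this point as both of its limits, by~\eqref{eq:monotone}. Nor can it have the hyperbolic cycle as both. It therefore connects the cycle with the scaling solution \(A \propto |t|^{3/5}\).

\subsection{Heteroclinic cycles}\label{ssec:hetero}
For \(D < 0\), each boundary \(\partial\Omega\) is a Jordan curve, and a closed limit set must be all of it. The region between the two branches of a hyperbola is excluded, since its boundary contains two antipodal arcs of the equator. In each remaining region, the sign \(\sigma = \sgn C\) satisfies \(\sigma d \geq 0\). Using~\eqref{eq:sym}, we may assume \(\sigma = 1\), \(S > 0\), and that \(\partial\Omega\) is traversed counterclockwise. Then
\begin{equation}
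\Omega = \{x \in \mathcal{C} \mid \ip{x}{x} > d\}\,,
\end{equation}
where \(\mathcal{C}\) is one of the two open cones on which \(\ip{x}{x} > 0\).

We first derive necessary conditions. By~\eqref{eq:equator}, the orientation of the equatorial arc requires \(\ip{\zeta}{v} \geq 0\) on \(\mathcal{C}\), and hence \(\zeta \in \overline{\mathcal{C}}\). On the conic, \(Gx\) points into \(\Omega\) and \(x' \times Gx = \Lambda\|Gx\|^2/D\), so we need \(\Lambda < 0\) there. Then \(\ip{\eta}{x}\) is bounded from above on this curve, which means \(-\eta \in \overline{\mathcal{C}}\). In that case the supremum of \(\Lambda\) on the curve is \(b - \sqrt{d\delta}\), and it is attained unless \(\delta = 0 < d\). Since \(\zeta\) and \(\eta\) are linearly independent, we also have \(\ip{\zeta}{\eta} < 0\) and \(\xi \in \mathcal{C}\), and so \(\Pi > 0\) in \(\Omega\). Written in a form invariant under~\eqref{eq:sym}, the conditions on the theory are
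\begin{equation}\label{eq:condhet}
D < 0\,, \quad (b,d) \neq (0,0)\,, \quad \sigma d \geq 0\,, \quad \sigma\ip{\zeta}{\zeta} \geq 0\,, \quad \sigma\delta \geq 0\,, \quad \sigma\ip{\zeta}{\eta} < 0\,,
\end{equation}
and those on the region are
\begin{equation}\label{eq:condregion}
\sigma C > 0 \qquad \text{and} \qquad \left(b\sgn\Pi < \sqrt{d\delta} \quad \text{or} \quad b = \delta = 0\right)\,.
\end{equation}
If~\eqref{eq:condhet} holds, then~\eqref{eq:condregion} holds for at least one sign of \(\Pi\).

These conditions are also sufficient. Normalize to \(\sigma = 1\), \(S > 0\) and \(\Pi > 0\), so that \(\zeta, -\eta \in \overline{\mathcal{C}}\) and \(\Lambda < 0\) on the conic part of \(\partial\Omega\). From \(\alpha > 0\), \(\beta < 0\) and \(\alpha + 2\beta = \ip{\xi}{\zeta} > 0\) we get
\begin{equation}\label{eq:mu}
-\tfrac{1}{2} < \mu < 0\,.
\end{equation}
The Gram identity gives \(\Pi^2 \geq \alpha(C + d)\). The inequality \(\Lambda < 0\) at the boundary point \(\sqrt{d/\alpha}\,\xi\) reads \(\sqrt{\alpha d} + b/\mu > 0\). Hence there is a constant \(c_0 > 0\) such that
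\begin{equation}
F + b/\mu = C^{\mu}(\Pi + b/\mu) \geq c_0\,C^{\mu}(1 + \Pi) \qquad \text{in } \Omega\,.
\end{equation}
The right hand side diverges as \(C \to 0\). It is at least \(c_0\alpha^{-\mu}\Pi^{1 + 2\mu}\), and so it also diverges at the equator, where \(\Pi \to \infty\). Thus \(F\) has compact sublevel sets in \(\Omega\), and by~\eqref{eq:monotone} it decreases.

There is exactly one fixed point in \(\Omega\). For \(d > 0\), this holds because the convex quadratic~\eqref{eq:quad} is negative at \(c = \sqrt{d/\alpha}\). For \(d = 0\), it holds because \(b < 0\). All trajectories in \(\Omega\) converge to this scaling solution in the future.

For any other trajectory in \(\Omega\), monotonicity forces the past limit set into \(\partial\Omega\). The only fixed points there are the two corners on the equator and, for \(d = 0\), the hyperbolic saddle \(x = 0\). At a corner on the equator, the eigenvalues \(v \times \zeta\) and \(v \times \eta\) do not both vanish, and one boundary arc arrives while the other leaves. By the Hartman-Grobman theorem, or by reduction to the center manifold~\cite{Perko}, the sector between these arcs is a saddle sector. No trajectory in \(\Omega\) can therefore converge to a point of \(\partial\Omega\), and the past limit set is the whole heteroclinic cycle \(\partial\Omega\). Similar cycles are known for scalar fields between steep potential walls~\cite{Foster}.

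\subsection{Classification}\label{ssec:class}
We have proved the following statement, which is our main result. The constants in it are given by~\eqref{eq:bd}, \eqref{eq:products} and table~\ref{tab:cases}.

\medskip
\noindent\emph{Let \(4a_1a_3 \neq 3a_2^2\). Consider a solution \(z \neq 0\) of any flat branch in vacuum, or of the first branch with a fluid with \(w < 1\). In both time directions it converges to one of the projective fixed points of section~\ref{ssec:fix}, with exactly the following exceptions.}
\begin{enumerate}
\item
\emph{On branch 3, if~\eqref{eq:condper} holds, every trajectory with \(S \neq 0\) and \(\Lambda \neq 0\) which is not a fixed point is periodic.}
\item
\emph{On branch 2, if~\eqref{eq:condcycle} holds, the ellipse \(E = 0\) in each hemisphere is a hyperbolic limit cycle. It is the limit, as \(A \to 0\), of an open set of trajectories, which includes its whole interior except for one fixed point.}
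\item
\emph{On branch 2, or on branch 1 with a fluid, if~\eqref{eq:condhet} holds for a sign \(\sigma\), every trajectory obeying~\eqref{eq:condregion} which is not a fixed point connects a heteroclinic cycle with a scaling solution.}
\end{enumerate}

Each exception occurs in vacuum on an open set of theories whose closure contains STEGR. Indeed, for small \(\epsilon > 0\) the three conditions hold with strict inequalities at
\begin{equation}
(a_1,a_2,a_3,a_4) = (1,0,\epsilon,8\epsilon)\,, \qquad (1,0,\epsilon,2\epsilon - \epsilon^2)\,, \qquad (1,0,-\epsilon,-3\epsilon)\,,
\end{equation}
respectively.

\section{Matter and spatial curvature}\label{sec:matter}
The two cycles are approached near a singularity, where matter cannot be neglected without proof. We show that they persist, and that the same holds for the accelerating attractors with \(S \neq 0\).

\subsection{Fixed points and limit cycle}
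Let \(S\) be \(S_2\) or \(S_3\). The full equations~\eqref{eq:full} form a polynomial system in the time \(s\) for
\begin{equation}
x = \frac{v}{S}\,, \qquad
\varpi = \frac{k}{A^2S^2} \propto \frac{A^4}{(A^3S)^2}\,, \qquad
\varrho = \frac{\kappa^2\rho}{S^2} \propto \frac{A^{3(1 - w)}}{(A^3S)^2}\,.
\end{equation}
Equation~\eqref{eq:radial} remains valid, and the flat vacuum system is the invariant plane \(\varpi = \varrho = 0\). The linearization about a solution in this plane is thus block triangular.

At a fixed point with \(H \neq 0\), the two additional eigenvalues are \((1 + 3w_{\text{eff}})H\) and \(3(w_{\text{eff}} - w)H\). Every point 3 with accelerated expansion therefore remains an attractor in the presence of curvature and of a fluid with \(w > w_{\text{eff}}\).

On the limit cycle \(A^3S\) is periodic. In the direction \(A \to 0\), its three non-trivial multipliers are \(e^{-4|\nu|}\), \(e^{-4|\nu|}\) and \(e^{-3(1 - w)|\nu|}\). The cycle is thus a hyperbolic attractor of the full system, and nearby solutions approach it exponentially with asymptotic phase. By~\eqref{eq:radial}, \(A^3|S|\) then stays between positive constants, and \(\ln A\) is linear in \(s\) up to a bounded term. Integrating \(\dd t = \dd s/S\) shows that \(A = 0\) is reached at a finite time \(t_0\), with \(A^3/|t - t_0|\) between positive constants. Under the condition~\eqref{eq:condcycle}, an open set of solutions with \(\rho > 0\) and either sign of \(k\) therefore begins in a big bang with infinitely many bounces.

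\subsection{Heteroclinic cycle}
Consider the flat branch 2 with a fluid. Assume that all inequalities in~\eqref{eq:condhet} are strict and that \(\sigma a_3 < 0\). With the normalization of section~\ref{ssec:hetero}, the line \(H = 0\) meets \(\overline{\mathcal{C}}\) only at the origin, and so \(H > 0\) on the whole cycle. Contracting~\eqref{eq:fulla} with \(2v\) shows that~\eqref{eq:E} still holds. We work in the invariant region \(S, E, \rho \geq 0\), \(v \in \overline{\mathcal{C}}\), with the variables \(z/Z\) and \(\hat{\rho}\), and use the method of average Lyapunov functions~\cite{Hofbauer}. By~\eqref{eq:mu}, the cycle is the common zero set of
\begin{equation}
\Phi = (S/Z)^{1 + 2\mu}(E/Z^2)^{-\mu} \qquad \text{and} \qquad \hat{\rho} = \kappa^2\rho/Z^2\,.
\end{equation}
The logarithmic derivatives of \(\Phi\), \(\hat{\rho}\), \(A\) and \(1/Z\) with respect to \(\hat{t}\) extend continuously to the cycle. At its two corners they equal
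\begin{equation}
\frac{v \times (\eta - \mu\xi)}{Z} = \frac{\gamma\ip{\xi}{v}}{\alpha Z}\,, \qquad \frac{3(1 - w)H}{Z}\,, \qquad \frac{H}{Z}\,, \qquad \frac{3H}{Z}\,,
\end{equation}
which are all positive.

A trajectory on the cycle spends a uniformly bounded time outside any given neighborhood of the corners. The averages of these four rates over a sufficiently long, fixed interval of \(\hat{t}\) thus exceed a positive constant. By continuity, the same holds for all trajectories starting near the cycle. Iterating, we find that \(\Phi\), \(\hat{\rho}\), \(A\) and \(1/Z\) decay exponentially as \(\hat{t} \to -\infty\), provided that \(\Phi + \hat{\rho}\) is small initially. These solutions approach the cycle and reach a big bang in finite cosmic time. If \(S, E > 0\), they cannot converge to a corner, where the rates of \(S/Z\) and \(E/Z^2\) have opposite signs. Hence they go around the cycle infinitely often.

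\section{Theories of mixed type}\label{sec:mixed}
As an example we combine the deformations of types 1 and 2,
\begin{equation}
c_1 = -\frac{1}{4}\,, \quad c_2 = \frac{1}{2} + \frac{\epsilon_1}{4}\,, \quad c_3 = \frac{1}{4} + \frac{\epsilon_2}{2}\,, \quad c_4 = -\frac{\epsilon_1}{4}\,, \quad c_5 = -\frac{1}{2}\,.
\end{equation}
The quadratic action around Minkowski space does not depend on \(\epsilon_1\)~\cite{Bello}. It is that of type 2, whose scalar field is a phantom for \(\epsilon_2 > 0\) and has the ordinary sign for \(\epsilon_2 < 0\). We have \(\ip{v}{v} = 3H^2 + \epsilon_2(3H + P)^2\), \(D = 3\epsilon_2\) and
\begin{equation}
b_2 = \tfrac{3}{2}\epsilon_1\,, \qquad d_2 = -\tfrac{3}{4}\epsilon_1\,, \qquad b_3 = \tfrac{3}{2}(\epsilon_1 - 16\epsilon_2)\,, \qquad d_3 = 16\epsilon_2 - \tfrac{3}{4}\epsilon_1\,.
\end{equation}

\subsection{Oscillating solutions}
For \(\epsilon_2 \neq 0\), the classification gives the following conditions in vacuum.
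\begin{enumerate}
\item
Branch 3 has periodic orbits if and only if \(\epsilon_2 > 0\) and \(4\epsilon_2(16 + 15\epsilon_1) < 3\epsilon_1(1 + \epsilon_1)\). Periodic, non-constant scale factors occur for \(\epsilon_1 = \frac{64}{3}\epsilon_2 > 0\).
\item
Branch 2 has a limit cycle if and only if \(\epsilon_2 > 0\) and \(\epsilon_1 < -1 - \frac{4}{3}\epsilon_2\).
\item
Branch 2 has a heteroclinic cycle as a limit set if and only if \(\epsilon_1 < 0\) and \(-\frac{1}{12} \leq \epsilon_2 < 0\), or \(\epsilon_1 > 0\) and \(\epsilon_2 \leq -\frac{3}{4}\).
\end{enumerate}
None of these holds for \(\epsilon_1 = 0\). This proves that every trajectory of type 2 converges, as the phase diagrams of~\cite{HU} indicate. For \(-\frac{1}{12} < \epsilon_2 < 0\), however, an arbitrarily small negative \(\epsilon_1\) produces an open set of solutions with an oscillatory big bang, both in vacuum and with a fluid.

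\subsection{Effective dark energy}
Fix any \(w_* < 1\) and put \(\chi = \frac{3}{2}(3 + w_*)\). A point 3 of the third branch has \(w_{\text{eff}} = w_*\) exactly if \(x = x_1(1, \chi - 3)\) with \(x_1 \neq 0\). Near STEGR, the equations \(\Lambda = 0\) and \(C = 0\) become
\begin{equation}
x_1 = \frac{16\epsilon_2 - \epsilon_1}{2(1 + 2\epsilon_2\chi)}\,, \qquad
(16\epsilon_2 - \epsilon_1)^2(3 + \epsilon_2\chi^2) = (64\epsilon_2 - 3\epsilon_1)(1 + 2\epsilon_2\chi)^2\,.
\end{equation}
By the implicit function theorem, the second equation defines a curve \(\epsilon_1 = \frac{64}{3}\epsilon_2 + O(\epsilon_2^2)\) through STEGR. On this curve \(x_1 = -\frac{8}{3}\epsilon_2 + O(\epsilon_2^2)\), which is non-zero for small \(\epsilon_2 \neq 0\) of either sign. The point is an attractor in the hemisphere in which \(H > 0\).

Every index \(w_* < 1\) is therefore realized by an attractor in theories arbitrarily close to STEGR, at the price of tuning \(\epsilon_1\). The choice \(w_* = -1\) gives a de Sitter attractor without a cosmological constant, which by section~\ref{sec:matter} is stable against dust, radiation and spatial curvature. No such vacuum attractor appears for type 1 or type 2 alone~\cite{HU}.

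\section{Conclusion}\label{sec:conclusion}
We classified the asymptotics of flat vacuum cosmology in every theory of newer general relativity. On branches 2 and 3, degenerate theories either leave a function undetermined or admit only Minkowski space and one power law per branch. In non-degenerate theories the third branch is solvable by quadratures, and solutions of all branches converge to explicitly listed projective fixed points unless one of the conditions~\eqref{eq:condper}, \eqref{eq:condcycle} or~\eqref{eq:condhet} applies. These conditions give rise to periodic orbits, a limit cycle and heteroclinic cycles, none of which is visible in an analysis of fixed points alone.

With matter, our classification is global on the first branch. On the other branches we proved local stability of attractors, and the global problem with matter or curvature remains open. All stability statements refer to homogeneous and isotropic solutions. Theories outside type 2 are expected to suffer from ghosts or strong coupling~\cite{Bello}, and so the physical viability of the accelerating attractors has to be decided by a study of inhomogeneous perturbations.

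\end{document}
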